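\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\rH}{\mathrm H}
\newcommand{\str}{\mathrm{str}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}

\title[Stratified cohomology of curves via completion]{Cohomology of the stratified fundamental group of a curve via completion at a point}
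\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve in characteristic $p>0$. Bao, Hai and Thinh proved that the cohomology of a stratified bundle on $X$ agrees with that of the corresponding representation of the stratified fundamental group, and that both vanish above degree one. We give a short proof which needs neither Frobenius descent nor derived inverse limits. We embed the bundle in its completion at one point, and observe that the completion and the quotient are acyclic for a common reason: the coordinate ring of a smooth affine curve is flat over its ring of differential operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth connected projective curve over $k$, and let $\cD$ be its sheaf of differential operators. We write $\str(X/k)$ for the category of \emph{stratified sheaves}, that is, of left $\cD$-modules which are quasi-coherent over $\cO_X$. Their cohomology is
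\[
\rH^i_\str(X,-):=\Ext^i_{\str(X/k)}(\cO_X,-).
\]
The $\cO_X$-coherent objects are locally free \cite[Proposition~2.16]{BO78} and are called \emph{stratified bundles}.

Fix $x\in X(k)$. Taking the fiber at $x$ identifies stratified bundles with the finite dimensional representations of an affine group scheme $\pi(X)$, the \emph{stratified fundamental group}; see \cite[Theorem~2.11]{DM82} and \cite{dSa07}. For a stratified bundle $\cE$ with fiber $E$, this identification induces maps
\begin{equation}\label{eq_delta}
\delta^i:\rH^i(\pi(X),E)\longrightarrow \rH^i_\str(X,\cE).
\end{equation}
Our purpose is to give a simpler proof of the main theorem of Bao, Hai and Thinh \cite{BHT}.

\begin{theorem}[Theorem \ref{thm_main}]
For every stratified bundle $\cE$ on $X$ and every $i\geq0$, the map \eqref{eq_delta} is bijective. For $i\geq 2$ its source and target are zero, and in fact $\rH^i(\pi(X),V)=0$ for every representation $V$.
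\end{theorem}

The substance of the theorem is the vanishing of $\rH^i_\str(X,\cE)$ for $i\geq2$. In \cite{BHT} it is obtained in three stages. Frobenius descent (cf.\ \cite{Gie75}) replaces a stratified sheaf by a tower of sheaves $\cE^{(n)}$. A spectral sequence then gives Ogus' exact sequences \cite[Theorem~2.4]{Og75}, which express stratified cohomology through $\varprojlim$ and ${\varprojlim}^1$ of the groups $\rH^i(X,\cE^{(n)})$. Finally, the Mittag-Leffler condition removes ${\varprojlim}^1$. The same route is followed in \cite[Section~4]{Yi25}, and it is the shortest earlier one known to us. (Both papers also use boundedness theorems. These serve to prove finite dimensionality, which the theorem does not require and which we do not discuss.)

We replace the three stages by one short exact sequence
\[
0\longrightarrow\cE\longrightarrow\hE\longrightarrow\hE/\cE\longrightarrow0,
\]
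where $\hE$ is the completion of $\cE$ at $x$, viewed as a quasi-coherent sheaf on $X$. Each of the last two terms is the direct image, from an affine open subset, of the linear dual of a right module over the ring of differential operators. Its cohomology is therefore dual to $\Tor$ groups, and a Frobenius splitting shows that the higher $\Tor$ groups vanish. The sheaves $\cE^{(n)}$ never appear. The only global facts needed are that $X\setminus\{x\}$ is affine and that the single vector bundle $\cE$ has finite dimensional $\rH^0$ and $\rH^1$.

The ingredients are classical. Writing the ring of differential operators as a union of endomorphism rings, in order to study its homological properties, goes back to Chase \cite{Ch74} and Smith \cite{Sm87}. Lemma \ref{lem_flat} is a standard consequence of that description, and we include its proof. The sequence above is a one-point form of the ad\`elic description of coherent cohomology, cf.\ \cite[Chapter~II]{Ser88} and \cite{Ta68}. Similar quotients of local by global sections compute cohomology with compact supports in \cite{Cr98}, and continuous duals of $\cD$-modules are used in \cite{Sw17}. What we have not found in the literature is the observation that this sequence is an acyclic resolution for stratified cohomology. The final passage to group cohomology is formal. It uses reduction to finite dimensional subrepresentations, as in \cite{BHT}, arranged so that Grothendieck's effaceability criterion treats all degrees together.

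The paper is organized as follows. Section \ref{sect_str} proves the acyclicity criterion and constructs the resolution. Section \ref{sect_comp} deduces the theorem and a formula for the first cohomology group.

\section{Stratified bundles and their acyclic resolution}\label{sect_str}

\subsection{Differential operators on an affine curve}
Let $U=\Spec A$ be a non-empty affine open subset of $X$ and put $D=\cD(U)$. For a power $q$ of $p$, let $A^q\subset A$ be the $k$-subalgebra of $q$-th powers and put $D_q=\End_{A^q}(A)$. Then
\begin{equation}\label{eq_union}
D=\bigcup_q D_q.
\end{equation}
Indeed, $D$ consists by definition of the elements of the $A\otimes_kA$-module $\End_k(A)$ killed by some power of $I=\ker(A\otimes_kA\to A)$. The ring $D_q$ consists of those killed by the ideal $I^{[q]}$ generated by the elements $(a\otimes1-1\otimes a)^q=a^q\otimes 1-1\otimes a^q$. If $A$ has $r$ generators as a $k$-algebra, then $I^{rq}\subset I^{[q]}\subset I^q$, which gives \eqref{eq_union}.

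\begin{lem}\label{lem_flat}
The left $D$-module $A$ is flat.
\end{lem}

\begin{proof}
The module $A/A^q$ is finitely generated over the Dedekind ring $A^q$. It is torsion free, for if $b^qa=c^q$ with $b\ne0$, then $c/b\in A$ by normality. Hence it is projective, and there is an $A^q$-linear map $\phi:A\to A^q$ with $\phi(1)=1$.

The map $A\to D_q$, $a\mapsto a\phi$, is $D_q$-linear, because $\theta(a\phi(b))=\theta(a)\phi(b)$ for $\theta\in D_q$. It is a section of $D_q\to A$, $\theta\mapsto\theta(1)$. Thus $A$ is projective over each $D_q$. By \eqref{eq_union}, we have $P\otimes_DA=\varinjlim_qP\otimes_{D_q}A$ for a right $D$-module $P$, and this is an exact functor of $P$.
\end{proof}

\subsection{Profinite modules}
We keep this notation and let $j:U\to X$ be the inclusion. As $\cD$ is quasi-coherent, $M\mapsto\widetilde M$ identifies left $D$-modules with stratified sheaves on $U$. We write $(-)^*=\Hom_k(-,k)$.

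\begin{defn}
A left $D$-module $M$ is \emph{profinite} if it has a descending chain of $k$-subspaces $M_m$ of finite codimension such that $M=\varprojlim_m M/M_m$, and each $\theta\in D$ acts continuously for the topology defined by the $M_m$.
\end{defn}

\begin{lem}\label{lem_acyclic}
If $M$ is profinite, then $\rH^i_\str(X,j_*\widetilde M)=0$ for all $i\geq1$.
\end{lem}

\begin{proof}
The functor $M\mapsto j_*\widetilde M$ from all left $D$-modules to $\str(X/k)$ is exact, since $j$ is affine. It is right adjoint to the exact functor $\mathcal F\mapsto\mathcal F(U)$. It therefore preserves injective resolutions, and
\begin{equation}\label{eq_adj}
\rH^i_\str(X,j_*\widetilde M)=\Ext^i_D(A,M)\qquad(i\geq0).
\end{equation}
Let $P=\bigcup_m(M/M_m)^*$ be the space of continuous linear forms on $M$. Since the operators are continuous, $P$ is a right $D$-module under composition. Evaluation identifies the left $D$-module $M=\varprojlim M/M_m$ with $P^*$. For a free resolution $F_\bullet$ of $A$ over $D$ we have $\Hom_D(F_\bullet,P^*)=(P\otimes_DF_\bullet)^*$. Hence
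\[
\Ext^i_D(A,M)=\Tor_i^D(P,A)^*,
\]
which is zero for $i\geq1$ by Lemma \ref{lem_flat}.
\end{proof}

\subsection{Completion at a point}\label{sect_completion}
From now on $U=X\setminus\{x\}$, which is affine \cite[Exercise~IV.1.3]{Har77}. Let $t$ be a uniformizer at $x$ and let $\eta$ be the generic point of $X$. For a stratified bundle $\cE$, with stalks $\cE_x\subset\cE_\eta$, put
\[
\Lambda=\cE_x\otimes_{\cO_{X,x}}k[[t]],\qquad L=\Lambda[1/t],\qquad N=L/\cE(U).
\]
Thus $L$ is the completion of $\cE_\eta$ for the topology defined by the lattices $t^m\cE_x$, and $\Lambda$ is the closure of $\cE_x$ in $L$.

Every $\theta\in\cD_\eta$ acts continuously on $\cE_\eta$. Indeed, $t^c\theta\in\cD_x$ for some $c$, and $\theta$ commutes with some $t^q$ by \eqref{eq_union}, so that
\[
\theta(t^{qm}\cE_x)\subset t^{qm-c}\cE_x\qquad(m\geq0).
\]
The action of $\cD_\eta$ therefore extends uniquely to an action on $L$ by continuous operators, and $\cD_x$ preserves $\Lambda$.

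Let $\iota:\Spec k[[t]]\to X$ be the natural morphism and put $\hE=\iota_*\iota^*\cE$. This sheaf is quasi-coherent. Its module of sections over a non-empty open set is $\Lambda$ if the set contains $x$, and $L$ otherwise. By the preceding paragraph, $\hE$ is a stratified sheaf containing $\cE$ as a stratified subsheaf. We obtain an exact sequence in $\str(X/k)$:
\begin{equation}\label{eq_res}
0\longrightarrow\cE\longrightarrow\hE\longrightarrow\cQ\longrightarrow0.
\end{equation}

\begin{prop}\label{prop_vanishing}
The sheaves $\hE$ and $\cQ$ have no stratified cohomology in positive degrees. Consequently, $\rH^i_\str(X,\cE)=0$ for all $i\geq2$.
\end{prop}

\begin{proof}
We check that Lemma \ref{lem_acyclic} applies to both sheaves. The second assertion then follows from the long exact sequence of \eqref{eq_res}.

Let $U'$ be an affine neighborhood of $x$. Since $\iota$ factors through $U'$, the sheaf $\hE$ is the direct image of the sheaf on $U'$ associated with the $\cD(U')$-module $\Lambda$. This module is profinite, with the chain $t^m\Lambda$.

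We turn to $\cQ$. Multiplication by $t$ is bijective on $\cQ_x=\Lambda/\cE_x$, because $\Lambda$ is torsion free and $\cE_x/t\cE_x=\Lambda/t\Lambda$. The natural map $\cQ\to j_*j^*\cQ$ is the identity over $U$, and its stalk at $x$ is $\cQ_x\to\cQ_x[1/t]$. Hence it is an isomorphism. As $U$ is affine, $\cQ(U)=L/\cE(U)=N$, and so
\[
\cQ=j_*\widetilde N.
\]

It remains to see that the $\cD(U)$-module $N$ is profinite. Taking Zariski cohomology in \eqref{eq_res} gives an exact sequence
\[
0\longrightarrow\rH^0(X,\cE)\longrightarrow\Lambda\overset{\rho}{\longrightarrow}N\longrightarrow\rH^1(X,\cE),
\]
where $\rho$ is induced by $\Lambda\subset L$. Since $X$ is projective, the kernel and cokernel of $\rho$ are finite dimensional. In particular the subspaces $N_m=\rho(t^m\Lambda)$ have finite codimension in $N$. They define the quotient topology of $L$, so each element of $\cD(U)$ acts continuously on $N$. Finally, the finite dimensional spaces $\ker\rho\cap t^m\Lambda$ decrease and have zero intersection, so they vanish from some index $m_0$ on. Then $\rho$ identifies $t^{m_0}\Lambda$ with $N_{m_0}$, together with their filtrations. The open subspace $N_{m_0}$ is thus separated and complete, and hence so is $N$.
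\end{proof}

\begin{rem}
The characteristic matters only for Lemma \ref{lem_flat}, since the continuity of differential operators also follows from the Leibniz rule. In characteristic zero the sequence \eqref{eq_res} still exists, but flatness fails, in accordance with $\rH^2_{\mathrm{dR}}(X)\neq0$.
\end{rem}

\section{Comparison with the cohomology of the fundamental group}\label{sect_comp}

\subsection{The comparison theorem}
Let $\Rep(\pi(X))$ be the category of all representations of $\pi(X)$. It has enough injectives, and the $\rH^i(\pi(X),-)$ are the derived functors of the functor of invariants. We use Grothendieck's criterion in the following form \cite[Theorem~III.1.3A and Corollary~III.1.4]{Har77}. Let $(T^i)_{i\geq0}$ be a cohomological $\partial$-functor on an abelian category with enough injectives. Then the identity of $T^0$ extends to a unique morphism of $\partial$-functors $R^iT^0\to T^i$. This morphism is an isomorphism if $T^i$ vanishes on injective objects for all $i\geq1$.

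A representation $V$ is the filtered union of its finite dimensional subrepresentations $W$. We write $\cW$ for the stratified bundle corresponding to $W$, and put $\cV=\varinjlim\cW$. The functor $V\mapsto\cV$ from $\Rep(\pi(X))$ to $\str(X/k)$ is exact and fully faithful. The maps which it induces on $\Ext$ groups are, by definition, the comparison maps
\[
\delta^i:\rH^i(\pi(X),V)\longrightarrow\rH^i_\str(X,\cV).
\]
They form the unique morphism of $\partial$-functors extending the identification $V^{\pi(X)}=\rH^0_\str(X,\cV)$.

\begin{thm}\label{thm_main}
Let $X$ be a smooth connected projective curve over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item For every stratified bundle $\cE$ with fiber $E$ at $x$, and every $i\geq0$, the map $\delta^i:\rH^i(\pi(X),E)\to\rH^i_\str(X,\cE)$ is bijective.
\item For $i\geq2$ we have $\rH^i_\str(X,\cE)=0$ for every stratified bundle $\cE$, and $\rH^i(\pi(X),V)=0$ for every representation $V$.
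\end{enumerate}
\end{thm}

\begin{proof}
For a representation $V$ put
\[
T^i(V)=\varinjlim_{W}\rH^i_\str(X,\cW),
\]
where $W$ runs through the finite dimensional subrepresentations of $V$. A short exact sequence $0\to V'\to V\to V''\to0$ is the filtered union of the exact sequences $0\to W\cap V'\to W\to W/(W\cap V')\to0$. Since filtered direct limits are exact, $(T^i)$ is a $\partial$-functor. We have $T^0(V)=V^{\pi(X)}$, and $T^i=0$ for $i\geq2$ by Proposition \ref{prop_vanishing}.

Let $J$ be an injective representation. A class $\xi\in T^1(J)$ is represented by an extension of stratified sheaves
\[
0\longrightarrow\cW\longrightarrow\cW'\longrightarrow\cO_X\longrightarrow0
\]
with $W\subset J$ finite dimensional. The sheaf $\cW'$ is coherent, so it corresponds to a finite dimensional representation $W'\supset W$. By injectivity, the inclusion $W\to J$ factors through $W'$. But the class of this extension maps to zero in $\rH^1_\str(X,\cW')=T^1(W')$. Hence $\xi=0$, and $T^1(J)=0$.

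Grothendieck's criterion now shows that the first of the two morphisms of $\partial$-functors
\[
\rH^i(\pi(X),V)\longrightarrow T^i(V)\longrightarrow\rH^i_\str(X,\cV)
\]
is an isomorphism. Together with Proposition \ref{prop_vanishing}, this proves (2). The second morphism is induced by the inclusions $\cW\subset\cV$, so it is bijective when $V$ is finite dimensional. By uniqueness the composite is $\delta^i$, which proves (1).
\end{proof}

\subsection{Application: a formula for the first cohomology group}
The resolution also computes the one remaining higher cohomology group. With the notation of Subsection \ref{sect_completion}, let $\Lambda^\nabla\subset\Lambda$ and $N^\nabla\subset N$ be the subspaces of horizontal elements. These are the elements killed by every operator $\theta$ with $\theta(1)=0$, taken in $\cD(U')$ and in $\cD(U)$ respectively.

\begin{cor}
For every stratified bundle $\cE$ with fiber $E$, there is an exact sequence
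\[
0\longrightarrow\rH^0(\pi(X),E)\longrightarrow\Lambda^\nabla\overset{\rho}{\longrightarrow}N^\nabla\longrightarrow\rH^1(\pi(X),E)\longrightarrow0.
\]
\end{cor}

\begin{proof}
By \eqref{eq_adj} in degree zero, $\rH^0_\str(X,\hE)=\Lambda^\nabla$ and $\rH^0_\str(X,\cQ)=N^\nabla$. Apply Proposition \ref{prop_vanishing} and Theorem \ref{thm_main} to the long exact sequence of \eqref{eq_res}.
\end{proof}

\end{document}
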